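\documentclass[1p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gw}{\sim_{\mathrm G}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\setlist[enumerate]{label=\textnormal{(\alph*)},topsep=3pt,parsep=0pt}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
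\title{Indefinite unit forms, Gabrielov equivalence and Milnor lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected non-negative unit forms are classified, up to integral and up to Gabrielov equivalence, by Dynkin type and corank. We treat both classification problems for indefinite unit forms. The first main result concerns the forms that contain one fixed form in six variables and are connected modulo every prime. For them Gabrielov equivalence coincides with integral equivalence, and the signature and the discriminant form are complete invariants. This class contains almost all unit forms with bounded coefficients, as well as the intersection forms of all isolated hypersurface singularities other than the simple, simple elliptic and hyperbolic ones. Hence the Milnor lattice of such a singularity determines its weakly distinguished Coxeter--Dynkin diagrams. We also give unique normal forms for all connected unit forms with one negative eigenvalue, and show that Gabrielov equivalence is undecidable as soon as two negative eigenvalues are allowed. Finally, a local-global principle describes the integral equivalence classes of all indefinite unit forms of rank at least six.
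\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{unit form} is an integral quadratic form $q:\Z^n\to\Z$ of the shape
\[
q(x_1,\ldots,x_n)=\sum_{i=1}^n x_i^2+\sum_{i<j}q_{ij}x_ix_j .
\]
Such forms occur as Tits and Euler forms of algebras, as intersection forms of singularities, and as the input of Serre-type presentations of Lie algebras. They are compared by two relations. One is the usual \textbf{$\Z$-equivalence} $\sim$. The other is the finer \textbf{Gabrielov equivalence} (G-equivalence) $\Gw$, generated by permutations and sign changes of the variables and by the substitutions $x_i\mapsto x_i-q_{ij}x_j$, where $i\neq j$ and $q_{ji}=q_{ij}$. The second relation is the one that governs bases of vanishing cycles \cite{Eb20} and intersection matrix Lie algebras \cite{Slo,BKL}.

For connected non-negative unit forms the two relations agree, and the Dynkin type and the corank are complete invariants \cite{BP,BKL,SZ}. Jim\'enez Gonz\'alez and Mr\'oz \cite{JM} realized the types $\mathbb A$ and $\mathbb D$ by bidirected graphs and extended the G-classification to a non-unitary type $\mathbb C$; see \cite{MZ} for later work on non-unitary forms. All of this depends on non-negativity. For indefinite forms the two relations differ \cite[Remark 4.1]{BKL}, and the classification of general unit forms is recorded as unsolved in \cite[Section 1]{JM}.

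In this paper we drop non-negativity. The \textbf{index} of a form is the number of negative eigenvalues of its Gram matrix. We say that $q$ is \textbf{connected modulo $p$} if the graph on $\{1,\ldots,n\}$ whose edges are the pairs with $p\nmid q_{ij}$ is connected. If this holds for every prime $p$, then $q$ is \textbf{totally connected}. For instance, a connected form with coefficients in $\{0,\pm1\}$ is totally connected. Consider the following unit form of signature $(4,2)$:
\[
\kappa=(x_1+x_3+x_4)^2-(x_1+x_3+x_4)x_2+x_2^2+x_5(x_3+x_5)+x_6(x_4+x_6).
\]
We call a unit form \textbf{complete} if it is G-equivalent to a totally connected form whose restriction to some six of its variables is $\kappa$. The name is borrowed from Ebeling's complete vanishing lattices \cite{Eb84}. Our first main result shows that the coincidence of $\sim$ and $\Gw$ reappears for these forms, in every rank and corank.

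\begin{theoremA}
Given complete unit forms $q,q':\Z^n\to\Z$, the following conditions are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q\Gw q'$.
\item $q\sim q'$.
\item $q$ and $q'$ have the same signature and isomorphic discriminant forms.
\end{enumerate}
Moreover, an integral quadratic form is $\Z$-equivalent to a complete unit form if and only if its lattice has a sublattice isometric to $(\Z^6,\kappa)$.
\end{theoremA}

The proof is given in subsection \ref{sub:A}. Complete forms have index at least two. In index one the answer is combinatorial. Let $\Gamma$ be a connected multigraph without loops, and let $q_\Gamma$ be the unit form in which $-q_{ij}$ is the number of edges between $i$ and $j$. A \textbf{simple component} of $\Gamma$ is a connected component of the graph that remains when all multiple edges are erased. Given integers $c(J)\geq0$ for the simple components $J$, choose a vertex $j$ in each $J$ and replace $x_j$ in $q_\Gamma$ by the sum of $x_j$ and $c(J)$ new variables. Denote the resulting unit form by $q_{\Gamma,c}$.

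\begin{theoremB}
Every connected unit form of index one is G-equivalent to $q_{\Gamma,c}$ for a pair $(\Gamma,c)$ which is unique up to isomorphism. In particular, G-equivalence is decidable for unit forms of index at most one.
\end{theoremB}

The third result shows that this bound on the index is sharp. It also shows that no effective classification can cover all unit forms, so some hypothesis is unavoidable in Theorem A.

\begin{theoremC}
There is a connected unit form $q_0$ of rank four and index two with the following property: no algorithm decides, for a given connected unit form $q\sim q_0$, whether $q\Gw q_0$.
\end{theoremC}

The last result concerns $\Z$-equivalence. By Eichler's theorem \cite[104:5]{OM}, indefinite forms of rank at least three are classified by their corank and spinor genus. To classify indefinite unit forms, it therefore remains to decide which classes contain one.

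\begin{theoremD}
An indefinite integral quadratic form $q:\Z^n\to\Z$ of rank at least six is $\Z$-equivalent to a unit form if and only if, for every $m\geq1$, the solutions of $q(x)\equiv1\pmod m$ generate $(\Z/m\Z)^n$.
\end{theoremD}

Theorems B, C and D are proved in Sections \ref{sec:B}, \ref{sec:C} and \ref{sec:D}. Theorem A has the following applications:
\begin{itemize}[topsep=3pt,parsep=0pt]
\item it classifies almost all unit forms with bounded coefficients, see Corollary \ref{cor:random};
\item apart from the simple, simple elliptic and hyperbolic singularities, two hypersurface singularities have the same weakly distinguished Coxeter--Dynkin diagrams exactly when their Milnor lattices are isometric, see Corollary \ref{cor:sing};
\item the Lie algebra of a complete unit form depends only on its signature, corank and discriminant form, see subsection \ref{sub:Lie}.
\end{itemize}

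The closest predecessor of Theorem A is due to Ebeling \cite{Eb84}, who showed that the lattice determines the monodromy group and the vanishing cycles of a complete vanishing lattice. Theorem A concerns the bases, which are finer data. Ebeling's method of producing Eichler transvections from reflections is used in Lemma \ref{L:gen}. The main new step is to prove that the result does not depend on the position of $\kappa$ in the lattice, although different positions need not be related by an isometry. For related classifications in the skew-symmetric case and over $\mathbb F_2$, see \cite{Jan,BH,Sev}. Theorem B combines the inflation method \cite{BP,SZ} with standard arguments on hyperbolic reflection groups \cite{Vin}. Theorem C uses Mihailova's fibre products \cite{Mih}.

\section{Definitions and basic properties}\label{sec:basics}

A \textbf{lattice} is a finitely generated free abelian group $L$ with an integral quadratic form $q$, possibly degenerate. We write $(x,y)=q(x+y)-q(x)-q(y)$. For a subgroup $X\subseteq L$ we denote by $(x,X)$ the ideal formed by the numbers $(x,y)$ with $y\in X$, and by $X^\perp$ the orthogonal complement. We put $\rad L=L^\perp$ and $\bar L=L/\rad L$. The \textbf{rank} and the \textbf{corank} of $q$ are the ranks of $\bar L$ and of $\rad L$. The \textbf{discriminant form} is the form $x\mapsto(x,x)\bmod 2\Z$ on $\bar L^*/\bar L$. The \textbf{content} of a vector is the greatest common divisor of its coordinates, and a vector of content $1$ is \textbf{primitive}. A \textbf{hyperbolic pair} $(e,f)$ satisfies $q(e)=q(f)=0$ and $(e,f)=1$.

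\begin{theorem}[{Nikulin \cite[Corollary 1.13.3]{Nik}}]\label{T:Nik}
A lattice containing a hyperbolic pair, whose form has rank at least three, is determined up to isometry by its corank, signature and discriminant form.
\end{theorem}

A \textbf{root} is a vector $b$ with $q(b)=1$. It defines the reflection $s_b(x)=x-(x,b)b$. For a set $X$ of roots we put $W(X)=\langle s_b: b\in X\rangle$. A \textbf{root basis} is a basis $B$ of $L$ consisting of roots. In such a basis $q$ becomes a unit form $q_B$, defined up to the order of the variables. We transfer the notions of connectedness from $q_B$ to $B$.

A \textbf{move} replaces one element $b\in B$ by $s_c(b)$, where $c\in B$. For $c=b$ this is a change of sign. We write $B\Gw B'$ if $B$ and $B'$ are related by moves. By definition, $q_B\Gw q_{B'}$ if and only if $gB\Gw B'$ for some isometry $g$.

\begin{lemma}\label{L:basic}
Let $B$ be a root basis, and let $p$ be a prime or zero.
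\begin{enumerate}
\item Any $b\in B$ can be replaced by $\pm wb$, for $w\in W(B\setminus\{b\})$, by moves that keep the other elements.
\item Moves do not change the group $W(B)$, the set $W(B)B$, or the number of elements of $B$ in any $W(B)$-orbit.
\item Moves preserve connectedness modulo $p$. If $B$ lies in one $W(B)$-orbit, then it is totally connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims (a) and (b) are clear, since $s_{wb}=ws_bw^{-1}$. For (c), let $B=B_1\sqcup B_2$ with $(b_1,b_2)\in p\Z$ for all $b_i\in B_i$. The images of $B_1$ and $B_2$ span complementary orthogonal summands of $L/pL$. Every $s_c$ with $c\in B$ preserves both summands. Hence the partition persists under moves, and no element of $B_1$ is conjugate to an element of $B_2$.
\end{proof}

\section{Transformations of root bases}\label{sec:trans}

Given $e,x\in L$ with $q(e)=(e,x)=0$, the \textbf{Eichler transvection} $E(e,x)$ is the isometry
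\[
E(e,x)(y)=y+(y,e)x-(y,x)e-q(x)(y,e)e .
\]
It is multiplicative in $x$, and $gE(e,x)g^{-1}=E(ge,gx)$ for every isometry $g$. If $x$ is a root, then a direct calculation gives
\begin{equation}\label{eq:ss}
E(e,x)=s_xs_{x+e}.
\end{equation}

Let $U_i=\Z e_i\oplus\Z f_i$, for $i=1,2$, be spanned by two mutually orthogonal hyperbolic pairs. Put $H=U_1\oplus U_2$ and $M=H^\perp$, so that $L=H\oplus M$. For a subgroup $L_0$ with $H\subseteq L_0\subseteq L$, let $\CE(L_0)$ be the group generated by all $E(e_i,x)$ and $E(f_i,x)$ with $x\in L_0\cap U_i^\perp$ and $i=1,2$. It preserves $L_0$, fixes $L_0^\perp$ pointwise and acts trivially on $L/L_0$. The following is a version of Eichler's criterion, cf.\ \cite[Proposition 3.3]{GHS}.

\begin{lemma}\label{L:Eich}
\begin{enumerate}
\item For $i=1,2$, the $\CE(H)$-orbit of a vector in $H$ of content $d$ contains a vector $d(e_i+kf_i)$ with $k\in\Z$.
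\item Let $v,v'\in L$ satisfy $q(v)=q(v')$, $v-v'\in L_0$ and $(v,L_0)=(v',L_0)=\Z$. Then $v'\in\CE(L_0)v$.
\item $\CE(L_0)$ acts transitively on the hyperbolic pairs in $L_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Identify $ae_1+be_2-cf_2+df_1$ with $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, so that $q$ is the determinant. The transvections $E(e_1,e_2)$, $E(e_1,f_2)$, $E(f_1,e_2)$ and $E(f_1,f_2)$ are the elementary row and column operations. Now use the Smith normal form.

(b) By (a) we may assume that $v\perp U_2$. Choose $x\in L_0\cap U_2^\perp$ with $(v,x)=-1$. Then $E(e_2,x)v=v+e_2$ has a primitive $H$-component. By (a) we may therefore assume that $v=e_1+kf_1+m$, and likewise that $v'=e_1+k'f_1+m'$, with $m,m'\in M$ and $m'-m\in L_0$. The vector $E(f_1,m'-m)v$ differs from $v'$ by a multiple of $f_1$, and this multiple is zero because $q(v)=q(v')$.

(c) Let $(e,f)$ be such a pair. By (b) we may assume that $e=e_2$. Then $f=f_2+x-q(x)e_2=E(e_2,x)f_2$ for some $x\in L_0\cap U_2^\perp$.
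\end{proof}

\begin{definition}
A \textbf{frame} of $L$ is a tuple $\varphi=(\alpha,\beta,e_1,f_1,e_2,f_2)$, where $e_i,f_i$ are as above and $\alpha,\beta\in M$ are roots with $(\alpha,\beta)=-1$. We put $A=\Z\alpha\oplus\Z\beta$ and
\[
K(\varphi)=\{\alpha,\ \beta,\ \alpha+e_1,\ \alpha+e_2,\ e_1+f_1,\ e_2+f_2\}.
\]
For $m\in M$ we consider the root $\rho(m)=e_1+(1-q(m))f_1+m$.
\end{definition}

The unit form of $K(\varphi)$ is $\kappa$. Conversely, any six roots with unit form $\kappa$ are the set $K(\varphi)$ of a frame. Their span $H\oplus A$ has the squarefree determinant $3$, so it is a direct summand of the group $L$. In particular, $\bar M:=M/A$ is free.

\begin{lemma}\label{L:gen}
Let $m_1,\ldots,m_t\in M$, where $t\geq0$, and let $L_0=H+A+\sum_j\Z m_j$. Then the group $W=W(K(\varphi)\cup\{\rho(m_1),\ldots,\rho(m_t)\})$ contains $\CE(L_0)$.
\end{lemma}
\begin{proof}
Consider the subgroups $X_i=\{x\in U_i^\perp:E(e_i,x)\in W\}$. The reflection in $e_i+f_i$ sends $e_i$ to $-f_i$ and fixes $U_i^\perp$. So it suffices to show that $X_i\supseteq L_0\cap U_i^\perp$.

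If $b\perp U_i$ is a root with $s_b\in W$, then $s_b$ preserves $X_i$. Hence $b\in X_i$ as soon as $(b,x)=\pm1$ for some $x\in X_i$. By \eqref{eq:ss} we have $\alpha\in X_2$. It follows successively that $\beta$, $\alpha+e_1$ and $e_1+f_1$ lie in $X_2$, so that $A\oplus U_1\subseteq X_2$. Since $(\rho(m_j),f_1)=1$, we also get $m_j\in X_2$.

In the same way $A\oplus U_2\subseteq X_1$, and thus $\CE(H)\subseteq W$. By Lemma \ref{L:Eich}(a), $W$ contains the reflections in the roots $e_2+(1-q(m_j))f_2+m_j$. As before, this gives $m_j\in X_1$.
\end{proof}

We need a way to pass from one frame to another. A vector $e$ is \textbf{admissible} for $\varphi$ if $q(e)=0$, $e\perp A\oplus U_2$ and $(e,L)=\Z$. For any $y\perp U_2$ with $(y,e)=1$, the vector
\begin{equation}\label{eq:r}
r=y+(1-q(y))e
\end{equation}
is a root with $r\perp U_2$ and $(r,e)=1$. Every root $r$ with these two properties yields a frame
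\[
\varphi(e,r)=(\alpha-(\alpha,r)e,\ \beta-(\beta,r)e,\ e,\ r-e,\ e_2,\ f_2).
\]
In particular, an admissible vector is primitive in $U_2^\perp/A$.

\begin{lemma}\label{L:adm}
Let $e$ be admissible for $\varphi$.
\begin{enumerate}
\item Any two frames $\varphi(e,r)$ and $\varphi(e,r')$ are related by an isometry of $L$.
\item Moves transform the set $\{\alpha,\beta,\alpha+e,\alpha+e_2,r,e_2+f_2\}$ into $K(\varphi(e,r))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $f=r-e$ and $f'=r'-e$. Then $f'=E(e,x)f$ for some $x$ orthogonal to $e$, $f$ and $U_2$. This transvection fixes $e,e_2,f_2$ and changes $\alpha$ and $\beta$ by multiples of $e$. Hence it maps the first frame to the second.

(b) We have $-s_{\alpha+e}(\alpha)=\alpha+2e$ and $-s_\alpha(\alpha+e)=\alpha-e$. So the pair $\{\alpha,\alpha+e\}$ can be moved to $\{\alpha',\alpha'+e\}$ for any $\alpha'\in\alpha+\Z e$. By \eqref{eq:ss}, $s_{\alpha'}s_{\alpha'+e}(\beta)=\beta+e$, so $\beta$ can be moved to any element of $\beta+\Z e$. These moves do not change the group $W(\{\alpha,\beta,\alpha+e\})$. Its element $s_\beta s_{\alpha'}s_\alpha s_\beta$ sends $\alpha+e_2$ to $\alpha'+e_2$.
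\end{proof}

\section{Complete unit forms}\label{sec:A}

\subsection{Auxiliary results}

We first show that a frame determines a single class of root bases. We then compare different frames.

\begin{proposition}\label{P:frame}
Let $\varphi$ be a frame of $L$.
\begin{enumerate}
\item Every totally connected set of roots which contains $K(\varphi)$ and is part of a basis of $L$ extends to a totally connected root basis.
\item Any two totally connected root bases containing $K(\varphi)$ are related by moves.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Complete the set to a basis by vectors $m\in M$, and replace each $m$ by $\rho(m)$. Since $(\rho(m),f_1)=1$, the root $\rho(m)$ is joined to $K(\varphi)$ modulo every prime.

(b) Let $B\supseteq K(\varphi)$ be totally connected. By Lemma \ref{L:gen} we have $\CE(H)\subseteq W(K(\varphi))$.

\step{Step 1.} We move a given $b\in B\setminus K(\varphi)$ to a root $\rho(m)$, keeping the other elements. Let $d\geq0$ be the content of the $H$-component of $b$. If $d=1$, then Lemma \ref{L:Eich}(a) suffices. Otherwise let $p$ be a prime dividing $d$.

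In the graph of $B$ modulo $p$, take a shortest path $b=c_0,c_1,\ldots,c_t$ to an element $c_t$ whose $H$-component is non-zero modulo $p$. Such elements exist in $K(\varphi)$. Put $c=s_{c_1}\cdots s_{c_{t-1}}(c_t)$. Then $s_c\in W(B\setminus\{b\})$. The $H$-components of $c$ and $c_t$ agree modulo $p$, so the content $d'$ of the former is prime to $p$. As the path has no chords,
\[
(b,c)\equiv\pm(c_0,c_1)(c_1,c_2)\cdots(c_{t-1},c_t)\not\equiv0\pmod p .
\]
Choose $w,w'\in\CE(H)$ such that the $H$-components of $wb$ and $w'c$ are $d(e_1+kf_1)$ and $d'(e_2+k'f_2)$. The $M$-components are unchanged and $p$ divides $d$, so $\lambda:=(wb,w'c)\equiv(b,c)\pmod p$. By Lemma \ref{L:basic}(a) we may replace $b$ by
\[
s_{w'c}(wb)=wb-\lambda w'c .
\]
Its $H$-component has content $\gcd(d,\lambda d')$, which is a positive divisor of $d$ prime to $p$. The new basis is still totally connected. After finitely many repetitions we reach $d=1$.

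\step{Step 2.} We may now assume that $B=K(\varphi)\cup\{\rho(m_1),\ldots,\rho(m_t)\}$, where the images of the $m_j$ form a basis of $\bar M$. Let $x\in A+\sum_{i\neq j}\Z m_i$. By Lemma \ref{L:gen} we may replace $\rho(m_j)$ by $E(f_1,x)\rho(m_j)=\rho(m_j+x)$. We may also replace it by $\rho(-m_j)$, which lies in the $\CE(H)$-orbit of $-\rho(m_j)$. Up to order, these operations connect any two lifts to $M$ of bases of $\bar M$.
\end{proof}

Denote by $[\varphi]$ the G-equivalence class of the unit forms $q_B$, for $B$ as in Proposition \ref{P:frame}(b). Clearly $[g\varphi]=[\varphi]$ for every isometry $g$.

\begin{lemma}\label{L:match}
Let $\varphi$ and $\varphi'$ be frames of $L$. After interchanging them if necessary, there is an isometry of $L$ that maps $\varphi'$ to $\varphi(e,r)$ for some admissible $e$ and some $r$.
\end{lemma}
\begin{proof}
The data of $\varphi'$ are marked by primes. The vector $\alpha+2\beta$ lies in $\alpha^\perp$ and has product $3$ with $\beta$. So $(\beta,\alpha^\perp)$ is $\Z$ or $3\Z$.

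\step{Case 1:} this ideal is $\Z$ for one of the frames, say for $\varphi$. By Lemma \ref{L:Eich}(b) with $L_0=L$, we may assume that $\alpha'=\alpha$. The root $\beta'+e_1'$ is congruent to $\beta$ modulo $\alpha^\perp$, and it has product $1$ with $f_1'\in\alpha^\perp$. By Lemma \ref{L:Eich}(b) with $L_0=\alpha^\perp$, we may assume that $\beta'+e_1'=\beta$. Then $U_2'\subseteq A^\perp$. By Lemma \ref{L:Eich}(c) with $L_0=A^\perp$, we may assume that $(e_2',f_2')=(e_2,f_2)$. Now $e_1'$ is admissible for $\varphi$, and $\varphi'=\varphi(e_1',e_1'+f_1')$.

\step{Case 2:} the ideal is $3\Z$ for both frames. For $x\in L$, the vector $y=x+(x,\alpha)\beta$ lies in $\alpha^\perp$, and $y-\frac13(y,\beta)(\alpha+2\beta)$ lies in $A^\perp$. Hence $L=A\oplus A^\perp$, and likewise $L=A'\oplus A'^\perp$.

Let $\xi$ and $\xi'$ generate the summands $A^*/A$ and $A'^*/A'$ of the discriminant group of $L$. They have order $3$ and the same norm. For the $\Q/\Z$-valued bilinear form we have
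\[
(\xi+\xi',\xi+\xi')+(\xi-\xi',\xi-\xi')=4(\xi,\xi)\neq0 .
\]
So one of the elements $\xi\pm\xi'$ is non-isotropic. The reflection in it is an automorphism of the discriminant form which sends $\xi$ to $\mp\xi'$. Therefore $A^\perp$ and $A'^\perp$ have isomorphic discriminant forms, and they are isometric by Theorem \ref{T:Nik}. We may thus assume that $(\alpha',\beta')=(\alpha,\beta)$. By Lemma \ref{L:Eich}(c) we may also assume that $(e_2',f_2')=(e_2,f_2)$. Again $\varphi'=\varphi(e_1',e_1'+f_1')$.
\end{proof}

Put $Q=M\cap A^\perp$. Since $M/(A\oplus Q)$ embeds in $A^*/A$, the group $Q$ embeds in $\bar M$ with index $1$ or $3$. An admissible vector can be written as $e=ae_1+bf_1+z$ with $z\in Q$. We have
\begin{equation}\label{eq:gcd}
a\Z+b\Z+(z,M)=\Z,\qquad\text{and hence}\qquad a\Z+b\Z+(z,Q)\supseteq3\Z .
\end{equation}
Moreover, $(a,b,\bar z)$ is primitive in $\Z^2\oplus\bar M$, where $\bar z$ denotes the image of $z$ in $\bar M$.

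\begin{lemma}\label{L:genpos}
Assume that $\bar M$ has rank at least two, and let $e$ be admissible. There is an isometry fixing $\alpha,\beta,e_2,f_2$ which maps $e$ to a vector $ae_1+bf_1+z$ with $\gcd(a,b)\in\{1,3\}$ and $\bar z$ primitive in $\bar M$.
\end{lemma}
\begin{proof}
We use the exchange of $e_1$ and $f_1$ and, for $x\in Q$, the transvections
\begin{align*}
E(e_1,x):\ &(a,b,z)\mapsto(a-(z,x)-bq(x),\ b,\ z+bx),\\
E(f_1,x):\ &(a,b,z)\mapsto(a,\ b-(z,x)-aq(x),\ z+ax).
\end{align*}
They fix $\alpha,\beta,e_2,f_2$, so they preserve admissibility. We also use the following observation:
\[
\text{for $z\in Q$ and $k\neq0$ there is $x\in Q$ such that no prime $p\nmid k$ divides $\bar z+k\bar x$.}\tag{$*$}
\]
To see this, take a basis $y_1,y_2,\ldots$ of $\bar M$ such that $y_1$ and $3y_2$ lie in the image of $Q$. Use a multiple of $3y_2$ to make the second coordinate non-zero. Then use a multiple of $y_1$ to make the first coordinate congruent to $1$ modulo each prime $p\nmid k$ that divides the second.

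\step{Step 1.} We make the pair $(b,\bar z)$ primitive. If $a=0$, it already is. Otherwise apply $E(f_1,x)$, with $x$ given by $(*)$ for $k=a$. A prime dividing the new $b$ and $\bar z$ would divide $a$, and this is impossible.

\step{Step 2.} We arrange that also $b\neq0$. Suppose that $b=0$, so that $\bar z$ is primitive. If $a=0$ too, then $(z,Q)\neq0$ by \eqref{eq:gcd}, and some $E(e_1,x)$ makes $a$ non-zero without changing $z$. Now exchange $e_1$ and $f_1$.

\step{Step 3.} Since $b\neq0$, the Chinese remainder theorem gives $x\in Q$ such that $a-(z,x)$ and $b$ generate the ideal $a\Z+b\Z+(z,Q)$. After applying $E(e_1,x)$ we have $\gcd(a,b)\in\{1,3\}$ by \eqref{eq:gcd}, and $(b,\bar z)$ is still primitive.

\step{Step 4.} Apply $E(e_1,bx)$, with $x$ given by $(*)$ for $k=b^2$. This changes neither $\gcd(a,b)$ nor the class of $\bar z$ modulo $b$. So no prime divides the new $\bar z$.
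\end{proof}

\subsection{Proof of Theorem A from Section \ref{sec:intro}}\label{sub:A}

The last assertion follows from Proposition \ref{P:frame}(a). Conditions (ii) and (iii) are equivalent by Theorem \ref{T:Nik}, and (i) clearly implies (ii). For the converse we must show that $[\varphi]=[\varphi']$ for any two frames of a lattice $L\cong\Z^n$.

If $n=6$, then the frames are bases of $L$ with the same Gram matrix. If $n=7$, write $M=A\oplus\Z m$ as a group. Changing $m$ by a sign and by an element of $A$, we may assume that $(m,\alpha)=0$ and $(m,\beta)=\epsilon\in\{0,1\}$. Then $\det L=6q(m)-2\epsilon$, so $L$ determines both $\epsilon$ and $q(m)$. In both cases an isometry maps $\varphi$ to $\varphi'$.

Let $n\geq8$. By Lemmas \ref{L:match} and \ref{L:genpos} we may assume that $\varphi'=\varphi(e,r')$, where $e=ae_1+bf_1+z$, the number $d=\gcd(a,b)$ is $1$ or $3$, and $\bar z$ is primitive.

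We claim that there is $y\in M$ such that $\bar z,\bar y$ are part of a basis of $\bar M$ and $(y,z)\equiv1\pmod d$. For $d=1$ this is clear. For $d=3$, the functional $(-,z)$ on $\bar M$ is non-zero modulo $3$ by \eqref{eq:gcd}. It vanishes modulo $3$ at $\bar z$, because $(z,z)=-2ab$. So in any basis containing $\bar z$ some other element has the required property, up to sign.

Choose $u\in U_1$ with $(y+u,e)=1$, and let $r$ be the root obtained from $y+u$ by \eqref{eq:r}. The images of $\alpha+e$ and $r$ in $L/(H\oplus A)=\bar M$ are $\bar z$ and an element of $\bar y+\Z\bar z$. Hence the set
\[
K(\varphi)\cup\{\alpha+e,\ r\}
\]
is part of a basis of $L$. It is totally connected, since $(\alpha+e,\beta)=-1$ and $(r,\alpha+e)-(r,\alpha)=1$. By Proposition \ref{P:frame}(a) it extends to a totally connected root basis $B$, and $q_B\in[\varphi]$.

The basis $B$ also contains the six roots of Lemma \ref{L:adm}(b). So moves transform it into a totally connected basis containing $K(\varphi(e,r))$. Therefore $[\varphi]=[\varphi(e,r)]$, and this class equals $[\varphi']$ by Lemma \ref{L:adm}(a). \hfill$\Box$

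\begin{example}
Total connectedness cannot be weakened to connectedness. For a prime $p$, the form $\kappa+x_7^2+p\,x_5x_7$ belongs to the root basis $K(\varphi)\cup\{m+pe_1\}$ of the orthogonal sum $H\oplus A\oplus\Z m$, where $q(m)=1$. It is disconnected modulo $p$ and modulo no other prime. These connected forms are therefore all $\Z$-equivalent, and no two of them are G-equivalent.
\end{example}

\section{Unit forms of index one}\label{sec:B}

Let $L$ be a lattice of index one. Call a connected root basis $B$ \textbf{reduced} if distinct elements of its image $\Pi\subseteq\bar L$ have non-positive products. In this case let $\Gamma$ be the multigraph on $\Pi$ with $-(\pi,\pi')$ edges between $\pi$ and $\pi'$. Let $\bar W$ be the image of $W(B)$ in the isometry group of $\bar L$. We write $\N\Pi$ for the set of non-negative integral combinations of $\Pi$.

\subsection{Auxiliary results}

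\begin{lemma}\label{L:red}
Let $B$ be reduced.
\begin{enumerate}
\item There is $\tau\in\bar L$ with $q(\tau)<0$ and $(\tau,\pi)<0$ for all $\pi\in\Pi$.
\item An element $\pi\in\Pi$ has only the trivial expression as a non-negative integral combination of $\Pi$. In particular, $\N\Pi$ determines $\Pi$.
\item We have $\bar W\Pi\subseteq\N\Pi\cup-\N\Pi$. Two elements of $\Pi$ are $\bar W$-conjugate if and only if they lie in the same simple component of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The natural surjection $(\Z^\Pi,q_\Gamma)\to\bar L$ preserves the forms. So the least eigenvalue of the Gram matrix of $q_\Gamma$ is negative, and by the Perron--Frobenius theorem it has a positive eigenvector. A multiple of a rational approximation of this eigenvector gives (a).

If $\pi=\sum n_{\pi'}\pi'$ with all $n_{\pi'}\geq0$, then pairing with $\pi$ gives $n_\pi\geq1$. Pairing with $\tau$ then shows that there are no further terms. This proves (b).

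For (c) we use two standard facts on the Weyl group of $\Gamma$ acting on $\Z^\Pi$, see \cite[Chapters 3 and 5]{Kac}. Every real root has coordinates of one sign, and two simple roots are conjugate exactly when they are joined by a path of simple edges. By (a) and (b), the only real root that maps to $\pi\in\Pi$ is the corresponding simple root. The claim follows.
\end{proof}

\subsection{Proof of Theorem B from Section \ref{sec:intro}}

\step{Existence.} Choose $\sigma\in\bar L\otimes\R$ with $q(\sigma)<0$ which is orthogonal to no root, and put $h(x)=(x,\sigma)$. The form is positive definite on $\sigma^\perp$. Hence only finitely many roots of $\bar L$ satisfy a given bound on $|h|$. So the given class of root bases contains a basis $B$ which minimizes $\sum_{b\in B}|h(b)|$. We may assume that $h>0$ on $B$.

Let $b\neq b'$ in $B$ satisfy $k=(b,b')>0$ and $h(b)\leq h(b')$. The vector $x=h(b')b-h(b)b'$ is orthogonal to $\sigma$, so
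\[
0\leq q(x)=h(b)^2+h(b')^2-kh(b)h(b')\leq h(b')\bigl(2h(b')-kh(b)\bigr).
\]
On the other hand, minimality gives $|h(b')-kh(b)|=|h(s_bb')|\geq h(b')$, that is, $kh(b)\geq2h(b')$. So equality holds throughout. Thus $h(b)=h(b')$ and $q(x)=0$, which means that $b-b'\in\rad L$. Hence $B$ is reduced.

If $b,b',b''\in B$ are distinct, $b'-b\in\rad L$ and $(b,b'')=-1$, then $s_bs_{b''}(b')-b''\in\rad L$. In this way the surplus elements of $B$ can be moved along simple edges of $\Gamma$, and collected at any prescribed vertex of their simple component. The resulting unit form is $q_{\Gamma,c}$.

\step{Uniqueness.} Let $B\Gw B'$ be reduced bases, with data $\Pi,\tau$ and $\Pi',\tau'$. By Lemma \ref{L:basic}(b) they have the same group $\bar W$, and $\bar W\Pi=\bar W\Pi'$. Replacing $(\Pi',\tau')$ by its image under $\pm w$, with $w\in\bar W$, changes neither its multigraph nor the orbits of the elements of $\Pi'$. We may therefore assume that the integer $(\tau,\tau')$ is negative and as large as possible.

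Reflections in roots preserve both components of the cone $q<0$. So for $\pi\in\Pi$ the number
\[
(\tau,s_\pi\tau')=(\tau,\tau')-(\tau',\pi)(\tau,\pi)
\]
is negative, and maximality gives $(\tau',\pi)\leq0$. Lemma \ref{L:red}(c) for $B'$ now yields $\Pi\subseteq\N\Pi'$. An element $\pi'\in\Pi'$ cannot lie in $-\N\Pi$, since $(\tau',\pi')<0$. Hence $\Pi'\subseteq\N\Pi$, and $\Pi=\Pi'$ by Lemma \ref{L:red}(b). Finally, $|J|+c(J)$ is the number of basis elements whose image lies in the orbit corresponding to $J$. It is invariant by Lemma \ref{L:basic}(b).

\step{Decidability.} Moves respect connected components, so it suffices to compare connected forms. For non-negative forms use \cite[Corollary 4.4]{JM}. In index one, enumerate sequences of moves until a reduced basis appears, and compare the pairs $(\Gamma,c)$. \hfill$\Box$

\section{Undecidability in index two}\label{sec:C}

For a word $w$ in a free group $F$ with basis $a_1,\ldots,a_k$, let $w^*$ be the same word read backwards. The map $w\mapsto w^*$ is an anti-automorphism. For $Y\subseteq F$, let $N_Y$ be the normal closure of the elements $y^{-1}y^*$ with $y\in Y$.

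\subsection{Auxiliary results}

\begin{lemma}\label{L:word}
There are a free group $F$ of rank $k\geq2$, a finite set $Y\subseteq F$ containing $1,a_1,\ldots,a_k$ with $N_Y\neq1$, a finitely presented group $G$ with unsolvable word problem, and a computable map $w\mapsto v(w)\in F$ on the words of $G$, such that:
\begin{enumerate}
\item if $w=1$ in $G$, then $v(w)\in N_Y$;
\item if $w\neq1$ in $G$, then $v(w)^{-1}v(w)^*\notin N_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a finitely presented group with unsolvable word problem (Novikov--Boone, see \cite{LS}). Its free product with $\Z$ is generated by finitely many elements of infinite order. For each of them in turn, form the amalgam with an infinite dihedral group, identifying the element with a generating translation. The resulting finitely presented group $G$ contains the original one, and it is generated by involutions $a_1,\ldots,a_{k-1}$.

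Let $G'=G*\langle a_k\mid a_k^2\rangle$. Take a finite set $R\subseteq F$ of relators for $G'$ which contains all $a_i^2$, and put
\[
Y=\{1,a_1,\ldots,a_k\}\cup R\cup\{a_ir: r\in R,\ 1\leq i\leq k\}.
\]
Modulo $N_Y$ we have $r=r^*$ and $a_ir=r^*a_i$. So every $r\in R$ is central in $F/N_Y$, and in particular $N_Y\neq1$. In $G'$ we have $u^*=u^{-1}$ for all words $u$, so $N_Y$ maps trivially to $G'$.

Put $v(w)=wa_kw^{-1}a_k^{-1}$. If $w=1$ in $G$, then $w$ is central in $F/N_Y$, which gives (a). Otherwise $v=v(w)$ has infinite order in $G'$. The image of $v^{-1}v^*$ in $G'$ is then $v^{-2}\neq1$, which gives (b).
\end{proof}

Let $V$ be the lattice of integral $2\times2$ matrices with $q=\det$. It has signature $(2,2)$, and its roots are the elements of $\mathrm{SL}_2(\Z)$. If $\bar x$ denotes the adjugate of $x$, then $(x,y)=\operatorname{tr}(x\bar y)$. For a root $y$ we get
\[
s_y(x)=-y\bar xy\qquad\text{and}\qquad s_ys_1(x)=yxy .
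\]
Realize $F$ as a subgroup of finite index in $\mathrm{SL}_2(\Z)$. This is possible because $\mathrm{SL}_2(\Z)$ has a free subgroup of rank two and finite index. Let $F\times F$ act on $V$ by $(u,w)x=uxw^*$. The action is faithful since $-1\notin F$. The maps $x\mapsto uxw$ with $u,w\in\mathrm{SL}_2(\Z)$ form a subgroup of finite index in the isometry group $O(V)$. Hence $F\times F$ has finite index in $O(V)$.

\begin{lemma}\label{L:Mih}
Let $Z\subseteq F$ contain $Y$, and let $P_Z$ be the subgroup of elements of determinant one in $W(Z)\subseteq O(V)$. Then
\[
P_Z=\{(u,w)\in F\times F: u^{-1}w\in N_Z\}.
\]
The elements of $P_Z$ with non-abelian centralizer in $P_Z$ generate $N_Z\times N_Z$.
\end{lemma}
\begin{proof}
The group $P_Z$ is generated by the elements $s_ys_1=(y,y^*)$ with $y\in Z$. So it is generated by the diagonal and the elements $(1,y^{-1}y^*)$, and this gives the first claim. If $u\neq1$ and $w\neq1$, then $(u,w)$ has abelian centralizer in $F\times F$. On the other hand, $N_Z$ is a non-trivial normal subgroup of $F$, so it is non-abelian, and $N_Z\times1$ commutes with $1\times N_Z$.
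\end{proof}

\subsection{Proof of Theorem C from Section \ref{sec:intro}}

Write $Y=\{y_1,\ldots,y_{n-1}\}$ and $N=N_Y$. The span $\Lambda$ of $Y$ in $V$ is stable under $W(Y)$, so it contains the orbit $(N\times1)\cdot1=N$. A proper subalgebra of the rational $2\times2$ matrices has a solvable unit group. Hence $N$ spans all rational matrices, and $\Lambda$ has finite index in $V$.

For $v\in F\cap\Lambda$ consider the unit form
\[
q^v(x)=\det(x_1y_1+\cdots+x_{n-1}y_{n-1}+x_nv),
\]
and let $q_0=q^1$. The quotient of $(\Z^n,q^v)$ by its radical is $\Lambda$. So $q^v$ has rank four and index two, and $q^v\sim q_0$. The form $q^v$ is connected, since $(1,y)=\operatorname{tr}y\neq0$ for all $y$ in the torsion-free group $F$.

If $v\in N$, then $v$ lies in the $W(Y)$-orbit of $1$. Thus $v\in\Lambda$, and $q^v\Gw q_0$ by Lemma \ref{L:basic}(a).

Conversely, assume that $v\in F\cap\Lambda$ and $q^v\Gw q_0$. Put $Z=Y\cup\{v\}$. By Lemma \ref{L:basic}(b) there is an isometry $g$ of $\Lambda$ with $gW(Y)g^{-1}=W(Z)$. For $D=N\times N$, Lemma \ref{L:Mih} gives
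\[
gDg^{-1}=N_Z\times N_Z\supseteq D .
\]
The isometry $g$ permutes the finitely many overlattices of $\Lambda$ of index $[V:\Lambda]$. So some power $g^m$ with $m\geq1$ preserves $V$ and lies in $F\times F$, and therefore normalizes $D$. From
\[
D\subseteq gDg^{-1}\subseteq\cdots\subseteq g^mDg^{-m}=D
\]
we obtain $N_Z=N$, that is, $v^{-1}v^*\in N$.

By Lemma \ref{L:word}, a word $w$ is trivial in $G$ if and only if $v(w)\in\Lambda$ and $q^{v(w)}\Gw q_0$. Membership in $\Lambda$ is decidable. So an algorithm as in Theorem C would solve the word problem of $G$. \hfill$\Box$

\section{Forms equivalent to unit forms}\label{sec:D}

We use strong approximation in the following form \cite[104:3]{OM}. Let a non-degenerate indefinite rational form in at least four variables represent $a\neq0$. Suppose given a $p$-adic solution for every prime $p$, integral for almost all $p$. Then there is a rational solution which approximates the given ones at any prescribed finite set of primes, containing the non-integral ones, and which is integral at all other primes.

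In this section $L$ is a non-degenerate indefinite lattice of rank $n\geq6$. We put $L_p=L\otimes\Z_p$, and $S$ is the set of primes dividing $2\det L$.

\subsection{Auxiliary results}

\begin{lemma}\label{L:slice}
Let $\ell=(-,\lambda):L\to\Z$ be surjective, where $\lambda\in L\otimes\Q$. Assume that $(\lambda,\lambda)\notin\{0,\frac12\}$ and that $\ker\ell$ is indefinite. Given roots $x_p\in L_p$ with $\ell(x_p)=1$ for $p\in S$, there is a root $x\in L$ with $\ell(x)=1$ arbitrarily close to all $x_p$.
\end{lemma}
\begin{proof}
For $p\notin S$ the form on $\ker\ell$ has rank at least $n-2\geq4$ modulo $p$. So the system $q(x)=\ell(x)=1$ has a smooth solution modulo $p$, which lifts to $L_p$. Write $x=\lambda/(\lambda,\lambda)+u$. The system becomes
\[
q(u)=1-\frac1{2(\lambda,\lambda)}\neq0,
\]
with $u$ in a fixed coset of $\ker\ell$ in $\ker\ell\otimes\Q$. This space is non-degenerate and indefinite of dimension at least five. So it represents every rational number, and strong approximation applies.
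\end{proof}

\subsection{Proof of Theorem D from Section \ref{sec:intro}}

The condition is necessary, because the canonical basis consists of roots of any unit form. Assume conversely that it holds. It passes to $\bar L$. A root basis of $\bar L$ gives one of $L\cong\bar L\oplus\rad L$, by adjoining the roots $b+\delta$, where $b$ is a fixed basis element and $\delta$ runs over a basis of $\rad L$. So we may assume that $L$ is non-degenerate.

A solution of $q(x)\equiv1\pmod{p^3}$ is a unit multiple of a root of $L_p$. Hence the roots of $L_p$ span $L_p/pL_p$ for every $p$. Let $X$ be the smooth, geometrically irreducible quadric $q=1$. Determinants of $n$-tuples of vectors are taken in a fixed basis of $L$.

\step{Step 1.} Fix $p\in S$ and a root $x_1\in L_p$. The lattice $x_1^\perp$ has rank at least five, so it contains a primitive vector $w$ with $q(w)=0$. The roots $x_1$ and $x_n:=x_1+w$ are independent modulo $p$, so they extend to a root basis $x_1,\ldots,x_n$ of $L_p$. Multiplying $w$ by a unit, we may assume that its determinant is $1$.

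The linear form $\det(x_1,\ldots,x_{n-1},-)$ vanishes at $x_1$, whereas $(x_n,x_1)=2$. So this form is a submersion on $X$ at $x_n$. By the implicit function theorem, every tuple in $X(\Z_p)^{n-1}$ near $(x_1,\ldots,x_{n-1})$ extends to a root basis of determinant $1$.

Non-empty $p$-adic open sets are Zariski dense in $X^{n-1}$. We can therefore choose non-empty open sets $\Omega_{p,1},\ldots,\Omega_{p,n-1}\subseteq X(\Z_p)$ such that each tuple $(v_1,\ldots,v_{n-1})$ in their product has these properties:
\begin{itemize}[topsep=3pt,parsep=0pt]
\item it extends to a root basis of $L_p$ of determinant $1$;
\item $(v_i,v_j)\notin\{0,\pm1,\pm2\}$ for $i\neq j$;
\item the Gram determinant of $v_1,\ldots,v_j$ is neither $0$ nor $\frac12\det L$, for $2\leq j\leq n-1$.
\end{itemize}

\step{Step 2.} We construct roots $v_1,\ldots,v_{n-1}$ which are part of a basis of $L$, with $v_j\in\Omega_{p,j}$ for all $p\in S$. The root $v_1$ exists by strong approximation. Suppose that $v_1,\ldots,v_j$ have been chosen, with $j\leq n-2$. Their span $P$ is non-degenerate, and it is indefinite if $j\geq2$.

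For $p\in S$ choose $x_p\in\Omega_{p,j+1}$ and a linear form $\ell_p:L_p\to\Z_p$ with $\ell_p(P)=0$ and $\ell_p(x_p)=1$. Since $\ell_p(v_1)=0\neq(x_p,v_1)$, the form $\ell_p$ is a submersion on $X$ at $x_p$. So every linear form close to $\ell_p$ takes the value $1$ on $\Omega_{p,j+1}$.

There is a non-empty open cone of vectors $\lambda\in P^\perp\otimes\R$ on which $(\lambda,\lambda)\neq0$ and $\lambda^\perp$ is indefinite. For $j\geq2$ this is clear. For $j=1$, take a neighbourhood of a non-isotropic vector orthogonal to $v_1$ and to some vector of negative norm.

The group $\operatorname{Hom}(L/P,\Z)$ has rank at least two. So each of its primitive residue classes contains arbitrarily long primitive elements in any non-empty open cone. We can thus find a surjective $\ell=(-,\lambda)$ which vanishes on $P$, is close to all $\ell_p$, and satisfies the hypotheses of Lemma \ref{L:slice}. That lemma provides $v_{j+1}$. The group $P+\Z v_{j+1}$ is a direct summand of $L$ because $\ell(v_{j+1})=1$.

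\step{Step 3.} The linear form $\ell=\det(v_1,\ldots,v_{n-1},-)=(-,\lambda)$ is surjective and has indefinite kernel. The number $(\lambda,\lambda)$ is the Gram determinant of $v_1,\ldots,v_{n-1}$ divided by $\det L$, so it is neither $0$ nor $\frac12$. By Step 1 and Lemma \ref{L:slice} there is a root $v_n$ with $\ell(v_n)=1$. Then $v_1,\ldots,v_n$ is a root basis of $L$. \hfill$\Box$

\section{Applications and conclusions}\label{sec:appl}

\subsection{Almost all unit forms}

\begin{corollary}\label{cor:random}
Fix $k\geq1$. Among the unit forms in $n$ variables with all $|q_{ij}|\leq k$, the proportion of complete forms tends to $1$ as $n\to\infty$.
\end{corollary}
\begin{proof}
Consider the roots
\[
\alpha,\quad\beta,\quad e_1-\alpha-\beta,\quad -e_1-f_1,\quad e_2-f_1-\alpha-\beta,\quad -e_2-f_2 .
\]
They arise from $K(\varphi)$ by moves. Indeed, $W(\{\alpha,\beta\})$ carries $\alpha+e_1$ to the third root. The group of the first four roots carries $\alpha$ to $-f_1-\alpha-\beta$ and fixes $e_2$. The unit form of the six roots is
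\[
\kappa'=\sum_{i=1}^6x_i^2-x_1x_2-x_1x_3-x_2x_3-x_3x_4-x_1x_5-x_2x_5+x_3x_5+x_4x_5-x_5x_6 .
\]
Split the variables of a random form into $\lfloor n/6\rfloor$ disjoint groups of six. With probability tending to $1$, one of the corresponding restrictions is $\kappa'$, and the random graph of pairs with $q_{ij}=\pm1$ is connected. A form with both properties is complete.
\end{proof}

\subsection{Coxeter--Dynkin diagrams of singularities}

Let $f$ be an isolated hypersurface singularity, stabilized so that its vanishing cycles have self-intersection $2$. Its weakly distinguished bases are root bases of the Milnor lattice. They form one class under moves, by a theorem of Humphries \cite{Hum}, see also \cite{Eb20}. So the set $\mathcal D^0(f)$ of their Coxeter--Dynkin diagrams is a G-equivalence class of unit forms. This set and the Milnor lattice are among the invariants compared by Brieskorn in \cite{Br}.

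\begin{corollary}\label{cor:sing}
Let $f$ and $f'$ be neither simple, nor simple elliptic, nor hyperbolic. Then $\mathcal D^0(f)=\mathcal D^0(f')$ if and only if the Milnor lattices of $f$ and $f'$ are isometric.
\end{corollary}
\begin{proof}
By Theorem A it suffices to show that the forms in $\mathcal D^0(f)$ are complete. The vanishing cycles form one orbit of the monodromy group, see \cite{Eb20}. So these forms are totally connected by Lemma \ref{L:basic}(c).

As recalled in \cite[Section 2]{Eb18}, $f$ deforms to an exceptional unimodal singularity, and a distinguished basis of $f$ contains a diagram $S_{a,b,c}$, where $a,b,c$ are the Gabrielov numbers of that singularity. This diagram consists of the simple roots of the star $T_{a,b,c}$ and two further roots $\delta+e_2$ and $-e_2-f_2$. Here $\delta$ is the central root, and $(e_2,f_2)$ is a hyperbolic pair orthogonal to the star.

Since $1/a+1/b+1/c<1$, the star contains $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$. The latter consists of the simple roots of a system $\Phi$ of type $\mathbb E_6$, $\mathbb E_7$ or $\mathbb E_8$ and two further roots $e_1-\theta$ and $-e_1-f_1$. Here $\theta$ is the highest root of $\Phi$, and $(e_1,f_1)$ is a hyperbolic pair orthogonal to $\Phi$.

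Let $\alpha$ and $\beta$ be adjacent simple roots of $\Phi$. The Weyl group of $\Phi$ carries $e_1-\theta$ to $\alpha+e_1$, and $\delta+e_2$ to $\alpha+e_2$. After these moves and two sign changes, the basis contains $K(\varphi)$ for $\varphi=(\alpha,\beta,e_1,f_1,e_2,f_2)$.
\end{proof}

\subsection{Lie algebras}\label{sub:Lie}

The intersection matrix Lie algebra of a unit form depends, up to isomorphism, only on the G-equivalence class of the form \cite{Slo,BKL}. Barot, Kussin and Lenzing deduced that for non-negative forms it depends only on the $\Z$-equivalence class. By Theorem A the same holds for complete forms. Thus every lattice containing $(\Z^6,\kappa)$ has a canonical Lie algebra of this kind, which is determined by the signature, the corank and the discriminant form.

\subsection{Remaining questions}

Theorem D leaves open the ranks below six, and we have not treated the non-unitary Cox-regular forms of \cite{JM}. Theorem C excludes an effective classification of all forms of index at least two, but it does not fix the exact range of Theorem A. In particular, we do not know whether a root basis must be complete if it generates the same reflection group as a complete one.

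\end{document}
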